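\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\ins}{\int_{S}}
\newcommand{\ons}{\ensuremath{(\mathbf{O})_{\lambda}}}
\newcommand{\ner}{\ensuremath{(\mathbf{N})_{\lambda}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\numberwithin{equation}{section}
\parindent=0pt
\parskip=4pt

\title[Uniqueness thresholds for variable vortex intensities]{Sharp uniqueness thresholds for mean field equations\\ with variable vortex intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

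\begin{abstract}
For $S$ a closed surface and $f'$ log-convex, we prove a lower bound for $\int_S f'(u)$, independent of $f$, for all non-constant solutions of $-\Delta u=f(u)$. On the round sphere the bound is $8\pi$ and it is sharp. This determines the exact uniqueness threshold on the sphere for Onsager's mean field equation with an arbitrary distribution of vortex intensities of either sign, and in particular for the sinh-Gordon mean field equation. We then classify all solutions just above the threshold. We also find the exact threshold for Neri's equation on the sphere and on a class of flat tori containing the square and the hexagonal one, and for Onsager's equation on elongated flat tori.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $S$ be a smooth, closed and connected Riemannian surface and let $\cP$ be a Borel probability measure on $[-1,1]$. We study the mean field equations
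$$
-\Delta u=\lm\int \al\left(\frac{e^{\al u}}{\ins e^{\al u}}-1\right)d\cP(\al),\qquad \ins u=0,\eqno{\ons}
$$
$$
-\Delta u=\lm\,\frac{\int \al\left(e^{\al u}-\ins e^{\al u}\right)d\cP(\al)}{\int\left(\ins e^{\al u}\right)d\cP(\al)},\qquad \ins u=0,\eqno{\ner}
$$
for the unknown $u\in C^2(S)$, where $\lm>0$ is fixed. The metric is scaled so that $|S|=1$, and this normalization is kept throughout.

Both equations describe negative temperature equilibria of point vortices whose intensities $\al$ are distributed according to $\cP$. The problem \ons\ goes back to Onsager, see \cite{ES,Ons,SS}, and contains the two-species model of Joyce and Montgomery \cite{JM}. The problem \ner\ was derived by Neri \cite{Ne} for random intensities, see \cite{KW} for the sphere. For blow-up analysis, Moser--Trudinger inequalities and existence results we refer to \cite{Jev,ORS,OS,RS,RZ1,RZ2}.

The uniform state $u=0$ solves both equations for every $\lm$. We ask for the exact value of $\lm$ up to which it is the only solution. For identical vortices, $\cP=\delta_1$, the answer is known. On the sphere uniqueness holds for $\lm<8\pi$ and fails at $8\pi$, see \cite{CK,Lin}. Flat tori were treated in \cite{CLS,LL} and settled in \cite{GGHL}.

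The works closest to ours are those of Lin and Lucia \cite{LL} and Lucia \cite{Luc}, who obtain uniqueness from the isoperimetric profile of $S$ for nonlinearities which can be compared with a single exponential. If all the intensities have the same sign, their argument gives uniqueness on the sphere for $\lm\int|\al|\,d\cP<8\pi$ in \ons\ and for $\lm<8\pi$ in \ner. The first condition is not optimal, and the comparison breaks down when both signs are present. For two species on bounded planar domains, uniqueness results based on the sphere covering inequality are in \cite{GJM}. To our knowledge, the exact threshold on the sphere was open even for the sinh-Gordon equation \eqref{sg} below.

Following \cite{LL,Luc}, we set
$$
\cI(S)=\inf\left\{\frac{|\partial E|^2}{|E|(1-|E|)}\,:\,E\subset S\mbox{ open and of class }C^1,\ 0<|E|<1\right\},
$$
where $|\partial E|$ is the length of $\partial E$. We denote by $\lm_1(S)$ the first positive eigenvalue of $-\Delta$, by $\Sp$ the round sphere of unit area, and by $T_\ell$ any flat torus of unit area whose shortest closed geodesic has length $\ell$. The isoperimetric inequalities on these surfaces (\cite{HHM}) give
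\begin{equation}\label{values}
\cI(\Sp)=4\pi,\qquad \cI(T_\ell)=\min\{4\pi,16\ell^2\},
\end{equation}
while $\lm_1(\Sp)=8\pi$ and $\lm_1(T_\ell)=4\pi^2\ell^2$. On $\Sp$ we write $\xi$ for the cosine of the polar angle.

We begin with an estimate whose constant does not depend on the nonlinearity.

\begin{theorem}\label{main}
Let $f\in C^2(\R)$ be such that $f'>0$ and $\log f'$ is convex. If $u\in C^2(S)$ is a non-constant solution of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\mbox{on }S,
\end{equation}
then
\begin{equation}\label{est}
\ins f'(u)\geq 2\,\cI(S),
\end{equation}
and the inequality is strict unless $\log f'$ is affine on $u(S)$. In particular,
$$
\int_{\Sp} f'(u)\geq 8\pi\quad\mbox{if }S=\Sp,
$$
with equality if and only if, up to a rotation, $u=a+b\xi$ or $u=a+b\log(1+t\xi)$ for some $a\in\R$, $b\neq0$ and $t\in(0,1)$.
\end{theorem}

Thus the constant of the first eigenvalue and of the Liouville equation is the optimal one for the whole class. Without log-convexity the integral can be arbitrarily close to $4\pi$, see Remark \ref{rem}.

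Sums of exponentials are log-convex whatever the signs of the exponents, so that Theorem \ref{main} applies to \ons\ and \ner. Let
$$
\sigma_k=\int\al^k\,d\cP(\al).
$$
We say that $\cP$ is \emph{mixed} if its support contains at least two non-zero points. Otherwise \ons\ is either trivial or a rescaling of the case $\cP=\delta_1$. The solutions of \ons\ are the critical points of
$$
J_\lm(u)=\frac12\ins|\nabla u|^2-\lm\int\log\left(\ins e^{\al u}\right)d\cP(\al)
$$
on $H=\{u\in H^1(S):\ins u=0\}$. The subcritical range of $J_\lm$ ends at
\begin{equation}\label{lbar}
\lb=\inf_K\frac{8\pi\,\cP(K)}{\left(\int_K\al\,d\cP\right)^2},
\end{equation}
where $K$ runs over the Borel subsets of $(0,1]$ and those of $[-1,0)$ with $\cP(K)>0$. We will use the following case of a result of Ricciardi and Suzuki, and only to produce non-zero solutions.

\medskip

{\bf Theorem A} (\cite{RS}). {\it Let $S$ be $\Sp$ or a flat torus. If $\lm<\lb$, then $J_\lm$ is bounded from below on $H$.}

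\medskip

On the sphere, Onofri's inequality \cite{Ono} shows that $u=0$ minimizes $J_\lm$ as long as $\lm\sigma_2\leq 8\pi$, but it says nothing about other critical points. The next result excludes them and answers the uniqueness question in the whole subcritical range.

\begin{theorem}\label{sphere}
Let $S=\Sp$, let $\cP$ be mixed and set $\lm_c=8\pi/\sigma_2$. Then $\lm_c<\lb$ and the following statements hold.
\begin{itemize}
\item[1.] \emph{(Threshold):} if $\lm\leq\lm_c$, then $u=0$ is the only solution of \ons. If $\lm_c<\lm<\lb$, then there is a non-zero solution.
\item[2.] \emph{(Solutions near the threshold):} there is $\varepsilon>0$ such that, for $\lm_c<\lm<\lm_c+\varepsilon$, the non-zero solution is unique up to rotations. It is axially symmetric and has the form $u=\tau\xi+O(\tau^2)$ in $H$, where $\tau\to0^+$ as $\lm\to\lm_c$ and
\begin{equation}\label{expansion}
\frac{\lm}{\lm_c}=1+\frac{\sigma_2\sigma_4-\sigma_3^2}{15\,\sigma_2^2}\,\tau^2+O(\tau^4).
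\end{equation}
\end{itemize}
\end{theorem}

In physical terms, the onset of vortex clustering on the sphere depends only on the mean square intensity. No other equilibrium, stable or not, exists before it, and the transition is continuous for every mixture.

The choice $\lm=\rho_1+\rho_2$, $\lm\cP=\rho_1\delta_1+\rho_2\delta_{-1}$ gives the sinh-Gordon mean field equation
\begin{equation}\label{sg}
-\Delta u=\rho_1\left(\frac{e^{u}}{\ins e^{u}}-1\right)-\rho_2\left(\frac{e^{-u}}{\ins e^{-u}}-1\right).
\end{equation}
Here $\sigma_2=1$, and $\lm<\lb$ means $\max\{\rho_1,\rho_2\}<8\pi$. Hence Theorem \ref{sphere} contains the following.

\begin{corollary}
Let $\rho_1,\rho_2\in(0,8\pi)$. Then \eqref{sg} has a non-constant solution on $\Sp$ if and only if $\rho_1+\rho_2>8\pi$.
\end{corollary}

For \ner\ the threshold is governed by the largest intensity instead, which we normalize to have modulus one. The tori in the next statement include the square and the hexagonal one.

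\begin{theorem}\label{neri}
Let $S=\Sp$, or $S=T_\ell$ with $\ell^2\geq\pi/4$. Assume that the support of $\cP$ contains $1$ or $-1$ and that $\cP\neq\delta_{\pm1}$. Then $u=0$ is the only solution of \ner\ for $\lm\leq8\pi$, while there are non-zero solutions for a sequence of values of $\lm$ decreasing to $8\pi$.
\end{theorem}

Our last result concerns \ons\ on flat tori.

\begin{theorem}\label{torus}
Let $S=T_\ell$ and let $\cP$ be mixed.
\begin{itemize}
\item[1.] \emph{(All tori):} if $\lm\sigma_2\leq\min\{8\pi,32\ell^2\}$, then $u=0$ is the only solution of \ons.
\item[2.] \emph{(Elongated tori):} let $\ell^2<\exp\left(-\frac{\pi^2}{\sigma_2}-\frac12\right)$ and $\lm<\lb$. Then \ons\ has a non-zero solution if and only if $\lm\sigma_2>4\pi^2\ell^2$.
\end{itemize}
\end{theorem}

We have not tried to optimize the condition on $\ell$ in the second part, and we do not determine the exact threshold for \ons\ on the remaining tori.

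The proofs are based on the mass $m(s)$ of $f(u)$ in the superlevel set of $u$ of area $s$. As in \cite{Tal} and \cite{LL,Luc}, the isoperimetric inequality gives a differential inequality for $m$. Integrating it, we bound from below the average of $f'(u)$ with weight $m$. The new step is the removal of the weight. Log-convexity of $f'$ means that $f'$ is a convex function of $f$, that is, of $m'$, and the weight $m$ can only lower the average of such a function. This suffices because $\ins f'(u)=\lm\sigma_2$ for every solution of \ons.

\section{\bf Proof of the main results}

Throughout this section $u\in C^2(S)$ is a non-constant solution of \eqref{eq}, with $f\in C^2(\R)$ and $f'>0$. We set
$$
\mu(t)=|\{u>t\}|,\qquad U(s)=\inf\{t:\mu(t)\leq s\},\qquad m(s)=\int_0^sf(U(r))\,dr,
$$
for $s\in(0,1)$, and extend $U$ and $m$ to $[0,1]$ by taking limits. The function $U$ is non-increasing and equimeasurable with $u$, with $U(0)=\max u$ and $U(1)=\min u$. Since $\ins f(u)=0$, we have $m(0)=m(1)=0$. Since $f(U)$ is non-increasing and non-constant, $m$ is concave and positive in $(0,1)$.

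The first lemma is Talenti's inequality \cite{Tal}, which we prove in the form we need.

\begin{lemma}\label{talenti}
Let $I:(0,1)\to(0,+\infty)$ be continuous. Assume that $\{u=t\}$ has length at least $I(\mu(t))$ for every regular value $t\in(\min u,\max u)$. Then $U$ and $m'$ are absolutely continuous on $[0,1]$ and, a.e. in $(0,1)$,
\begin{equation}\label{diff}
-I^2\,U'\leq m,\qquad -I^2\,m''\leq f'(U)\,m.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<a<b<1$ be such that $d=U(a)-U(b)>0$, and let $D=\{U(b)<u<U(a)\}$. Then $|D|\leq b-a$, and $a\leq\mu(t)\leq b$ for $U(b)<t<U(a)$. By Sard's lemma almost every such $t$ is regular, and in that case the divergence theorem gives
$$
\int_{\{u=t\}}|\nabla u|=\int_{\{u>t\}}f(u)=m(\mu(t)).
$$
Applying the co-area formula to both integrals below, we get
$$
\Big(d\,\min_{[a,b]}I\Big)^2\leq\left(\int_D|\nabla u|\right)^2\leq|D|\int_D|\nabla u|^2\leq(b-a)\,d\,\max_{[a,b]}m.
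$$
Hence
$$
0\leq\frac{U(a)-U(b)}{b-a}\leq\frac{\max_{[a,b]}m}{\min_{[a,b]}I^2},
$$
which is also true if $d=0$. So $U$ is locally Lipschitz in $(0,1)$ and satisfies the first inequality in \eqref{diff}. Being monotone and continuous on $[0,1]$, it is absolutely continuous there. The same then holds for $m'=f(U)$, and $m''=f'(U)U'$ gives the second inequality.
\end{proof}

The next lemma is the one which removes the weight. Its proof uses the sign change criterion of Karlin and Novikoff \cite{KN}.

\begin{lemma}\label{cut}
Assume that $\log f'$ is convex and let $k\in\{1,2\}$. Then
\begin{equation}\label{corr}
\int_0^1f'(U)\,m^k\leq\left(\ins f'(u)\right)\int_0^1m^k,
\end{equation}
and the inequality is strict unless $\log f'$ is affine on $u(S)$.
\end{lemma}

\begin{proof}
Since $u$ is continuous and $S$ is connected, $U$ is continuous and $m\in C^1([0,1])$. Let $\Phi=f'\circ f^{-1}$, so that $f'(U)=\Phi(m')$. We have
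$$
\Phi'=(\log f')'\circ f^{-1}.
$$
Hence $\Phi$ is convex, and it is affine on the range of $m'$ if and only if $\log f'$ is affine on $u(S)$.

Let $c=\int_0^1m^k$, so that $0<c<\max m^k$. By the concavity of $m$ there are $0<s_1<s_2<1$ such that $m^k>c$ in $(s_1,s_2)$ and $m^k<c$ outside $[s_1,s_2]$. Moreover $m'(s_2)<0<m'(s_1)$. Let $L$ be the affine function which agrees with $\Phi$ at $m'(s_2)$ and $m'(s_1)$. Then $\Phi\leq L$ between these two points and $\Phi\geq L$ elsewhere. As $m'$ is non-increasing, it follows that
\begin{equation}\label{sign}
(m^k-c)\,\big(\Phi(m')-L(m')\big)\leq0\quad\mbox{in }[0,1].
\end{equation}
On the other hand, by the choice of $c$ and since $m(0)=m(1)=0$,
$$
\int_0^1(m^k-c)=0,\qquad\int_0^1(m^k-c)\,m'=0.
$$
Therefore $L$ does not contribute to the integral of \eqref{sign}, and
$$
\int_0^1\Phi(m')\,m^k\leq c\int_0^1\Phi(m')=c\ins f'(u),
$$
which is \eqref{corr}. In case of equality the left hand side of \eqref{sign} vanishes identically, so that $\Phi=L$ on the range of $m'$.
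\end{proof}

We are ready to prove the main estimate.

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{talenti} with $I^2(s)=\cI(S)\,s(1-s)$. Two integrations by parts give $-\int_0^1s(1-s)m''=2\int_0^1m$. Thus, by \eqref{diff} and Lemma \ref{cut} with $k=1$,
$$
2\,\cI(S)\int_0^1m\leq\int_0^1f'(U)\,m\leq\left(\ins f'(u)\right)\int_0^1m.
$$
This proves \eqref{est}, with strict inequality unless $\log f'$ is affine on $u(S)$.

Suppose now that $S=\Sp$ and $\int_{\Sp}f'(u)=8\pi$. Then $f''=\gamma f'$ on $u(S)$ for some $\gamma\in\R$, so that $f'(u)-\gamma f(u)$ is constant. Integration over $\Sp$ shows that this constant is $8\pi$. If $\gamma=0$, then $f(u)=8\pi(u-a)$ for some $a$, and $u-a$ is a first spherical harmonic. If $\gamma\neq0$, then $w=\log(f'(u)/8\pi)$ differs from $\gamma u$ by a constant and solves
\begin{equation}\label{liou}
-\Delta w=8\pi(e^w-1).
\end{equation}
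This says that the round metric multiplied by $e^w$ still has curvature $4\pi$. It is therefore the pull-back of the round metric by a M\"obius map, and after a rotation
\begin{equation}\label{bubble}
e^w=\frac{1-t^2}{(1+t\xi)^2},\qquad t\in(0,1).
\end{equation}
Conversely, if $u$ has one of the two stated forms, then \eqref{eq} determines $f$ on $u(S)$. In the first case $f'(u)=8\pi$. In the second, \eqref{liou} gives $f'(u)=8\pi e^w$ with $w$ as in \eqref{bubble}. In both cases the integral is $8\pi$.
\end{proof}

\begin{remark}\label{rem}
Let $m$ be any smooth function on $[0,1]$ with $m''<0$ and $m(0)=m(1)=0$. Let $U$ solve $-4\pi s(1-s)U'=m$ and put $f=m'\circ U^{-1}$. Then $f'>0$, the function $u=U\big(\frac{1-\xi}{2}\big)$ solves \eqref{eq} on $\Sp$, and
$$
\int_{\Sp}f'(u)=4\pi\int_0^1\frac{s(1-s)}{m}\,(-m'').
$$
If $-m''$ has unit mass and concentrates at $s=\frac12$, this tends to $4\pi$. So log-convexity cannot be dropped from Theorem \ref{main}.
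\end{remark}

We turn to the mean field equations. If $\cP\neq\delta_0$, a solution of \ons\ or of \ner\ solves \eqref{eq} with a smooth $f$, which depends on the solution, such that
$$
f'(t)=\lm\int\al^2\,\frac{e^{\al t}}{Z(\al)}\,d\cP(\al)>0.
$$
Here $Z(\al)=\ins e^{\al u}$ for \ons, while $Z$ is the constant $\int\ins e^{\al u}\,d\cP$ for \ner. The quantity $(\log f')''(t)$ is the variance of $\al$ with respect to the probability measure proportional to $\al^2e^{\al t}Z(\al)^{-1}d\cP$. Hence $\log f'$ is convex, and it is strictly convex if $\cP$ is mixed. For \ons\ we have $\ins f'(u)=\lm\sigma_2$. By Theorem \ref{main}, for mixed $\cP$,
\begin{equation}\label{necessary}
\mbox{if \ons\ has a non-zero solution, then }\lm\sigma_2>2\,\cI(S).
\end{equation}

In the opposite direction we have the following.

\begin{lemma}\label{exist}
Let $\cP$ be mixed. Then $8\pi/\sigma_2<\lb$. If $S$ is $\Sp$ or a flat torus and $\lm_1(S)/\sigma_2<\lm<\lb$, then \ons\ has a non-zero solution.
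\end{lemma}

\begin{proof}
Let $K$ be as in \eqref{lbar} and let $c\in[-1,1]$ be the mean of $\al$ over $K$. Then
$$
\sigma_2-\frac{\left(\int_K\al\,d\cP\right)^2}{\cP(K)}=\int(\al-c\mathbf{1}_K)^2\,d\cP\geq\int\min\{\al^2,(\al-c)^2\}\,d\cP.
$$
The last integral is a continuous function of $c\in[-1,1]$, and it is positive because $\cP$ is mixed. It therefore has a positive lower bound independent of $K$, whence $8\pi/\lb<\sigma_2$.

Next choose $\lm'\in(\lm,\lb)$. The identity
$$
J_\lm(v)=\frac{\lm}{\lm'}J_{\lm'}(v)+\frac12\Big(1-\frac{\lm}{\lm'}\Big)\ins|\nabla v|^2
$$
and Theorem A show that $J_\lm$ is coercive on $H$. By the Moser--Trudinger inequality its nonlinear term is sequentially weakly continuous. So there is a minimizer, which is a smooth solution of \ons. If $\varphi$ is a first eigenfunction, then $J_\lm''(0)[\varphi,\varphi]=(\lm_1(S)-\lm\sigma_2)\ins\varphi^2<0$. Hence the minimizer is not zero.
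\end{proof}

To classify the solutions near $\lm_c$ we need compactness. Such results are usually obtained by blow-up analysis, see \cite{ORS}. Here we get an explicit bound by integrating \eqref{diff} so as to produce the square of the mass, as is done for planar problems in \cite{Ban,BJ}.

\begin{proposition}\label{apriori}
Let $S=\Sp$, let $\cP$ be mixed and let $\lm<\lb$. Set $\beta=\lm/4\pi$ and $\delta=1-\lm/\lb$. Then every solution of \ons\ satisfies
$$
\max u-\min u\leq\frac{8\beta e^{2+\beta}}{\delta}.
$$
\end{proposition}

\begin{proof}
We may assume that $u\neq0$. Define
$$
\theta_\al(s)=\frac{\int_0^se^{\al U}}{\int_0^1e^{\al U}},\qquad\Theta(s)=\int_{(0,1]}\theta_\al(s)\,d\cP,\qquad A(s)=\int_{(0,1]}\al\,\theta_\al(s)\,d\cP.
$$
These functions are non-decreasing, vanish at $s=0$, and satisfy $0\leq\theta_\al\leq1$ and $0\leq A\leq\Theta\leq1$. Moreover $\Theta''=U'A'$ a.e., and
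\begin{equation}\label{mtheta}
m(s)=\lm\int\al\,(\theta_\al(s)-s)\,d\cP\leq\lm\,(A(s)+s).
\end{equation}
For fixed $s$ let $K_r=\{\al\in(0,1]:\theta_\al(s)>r\}$. By \eqref{lbar} and Jensen's inequality,
\begin{equation}\label{Asq}
A(s)=\int_0^1\left(\int_{K_r}\al\,d\cP\right)dr\leq\int_0^1\left(\frac{8\pi}{\lb}\,\cP(K_r)\right)^{\frac12}dr\leq\left(\frac{8\pi}{\lb}\,\Theta(s)\right)^{\frac12}.
\end{equation}
From \eqref{diff} with $I^2=4\pi s(1-s)$ and from \eqref{mtheta} we obtain
\begin{equation}\label{Uprime}
-s(1-s)\,U'\leq\beta\,(A+s).
\end{equation}
We multiply by $A'$ and integrate over $(0,s)$. The left hand side becomes
$$
-s(1-s)\Theta'(s)+\int_0^s(1-2r)\Theta'(r)\,dr\geq-s\,\Theta'(s)+(1-2s)\Theta(s).
$$
By \eqref{Asq}, the right hand side is at most
$$
\frac{\beta}{2}A^2(s)+\beta sA(s)\leq(1-\delta+\beta s)\,\Theta(s).
$$
Thus $s\Theta'\geq(\delta-(2+\beta)s)\Theta$, which means that $s^{-\delta}e^{(2+\beta)s}\Theta(s)$ is non-decreasing. Comparing with its value at $s=1$, we find $A(s)\leq\Theta(s)\leq e^{2+\beta}s^\delta$.

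Now \eqref{Uprime} gives $-U'\leq4\beta e^{2+\beta}s^{\delta-1}$ in $(0,\frac12)$, so that
$$
U(0)-U(\tfrac12)\leq\frac{4\beta e^{2+\beta}}{\delta}.
$$
The function $-u$ solves \ons\ for the reflected measure, which has the same $\lb$, and its rearrangement is $-U(1-s)$. Hence the same bound holds for $U(\frac12)-U(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
The inequality $\lm_c<\lb$ and part 1 follow from \eqref{values}, \eqref{necessary} and Lemma \ref{exist}.

For part 2, let $u_n$ be solutions with parameters tending to $\lm_c$. By Proposition \ref{apriori} and elliptic estimates they are precompact in $C^2(\Sp)$, and by part 1 every limit is zero. It is therefore enough to describe the critical points of $J_\lm$ with $(u,\lm)$ close to $(0,\lm_c)$.

The functional is smooth on $H\times\R$ and invariant under $O(3)$. The kernel $E$ of $J_{\lm_c}''(0)$ consists of the first spherical harmonics, and $J''_{\lm_c}(0)$ is coercive on $E^\perp$. We perform a Lyapunov--Schmidt reduction. For $v\in E$ small and $\lm$ close to $\lm_c$, the function $w\mapsto J_\lm(v+w)$ has a unique small critical point $w(v,\lm)$ in $E^\perp$. This map is smooth and equivariant. It is $O(\|v\|^2)$, because $E$ and $E^\perp$ are orthogonal with respect to $J_\lm''(0)$ for every $\lm$.

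The small solutions correspond to the critical points of $v\mapsto J_\lm(v+w(v,\lm))$, which is a radial function on $E$. Up to rotations, the non-zero ones are thus the axially symmetric functions $\tau\xi+w(\tau\xi,\lm)$, where $\tau>0$ is a critical point of
$$
j(\tau,\lm)=J_\lm\big(\tau\xi+w(\tau\xi,\lm)\big).
$$
Note that $j$ is even in $\tau$.

For $v\in H$ small we have, uniformly in $\al$,
$$
\log\int_{\Sp}e^{\al v}=\frac{\al^2}{2}\int_{\Sp}v^2+\frac{\al^3}{6}\int_{\Sp}v^3+\frac{\al^4}{24}\left(\int_{\Sp}v^4-3\Big(\int_{\Sp}v^2\Big)^2\right)+O(\|v\|^5).
$$
Recall that $\int_{\Sp}\xi^2=\frac13$ and $\int_{\Sp}\xi^4=\frac15$. The function $Y=\xi^2-\frac13$ satisfies $-\Delta Y=24\pi Y$ and $\int_{\Sp}Y^2=\frac4{45}$. For $w=w(\tau\xi,\lm_c)$ we obtain
$$
j(\tau,\lm_c)=\frac12\int_{\Sp}\left(|\nabla w|^2-8\pi w^2\right)-\frac{\lm_c\sigma_3}{2}\,\tau^2\int_{\Sp}Yw+\frac{\lm_c\sigma_4}{180}\,\tau^4+O(\tau^5).
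$$
The equation for $w$ reads $-\Delta w-8\pi w=\frac12\lm_c\sigma_3\tau^2Y+O(\tau^3)$, so that $w=\frac{\sigma_3}{4\sigma_2}\tau^2Y+O(\tau^3)$. Substituting, and using the evenness of $j$, we arrive at the Taylor expansion
$$
j(\tau,\lm)=\frac{4\pi}{3}\Big(1-\frac{\lm}{\lm_c}\Big)\tau^2+\frac{2\pi}{45}\,\frac{\sigma_2\sigma_4-\sigma_3^2}{\sigma_2^2}\,\tau^4+O\big(\tau^6+|\lm-\lm_c|\tau^4\big).
$$
The function $\tau^{-1}\partial_\tau j$ is smooth and even in $\tau$. At $(0,\lm_c)$ it vanishes and has non-zero derivative in $\lm$. By the implicit function theorem its zeros near this point form a smooth even graph $\lm=\lm(\tau)$, which satisfies \eqref{expansion}.

Finally, $\sigma_3^2<\sigma_2\sigma_4$ by the Cauchy--Schwarz inequality, since $\al$ and $\al^2$ are linearly independent in $L^2(\cP)$ when $\cP$ is mixed. Hence $\lm(\tau)$ is strictly increasing for small $\tau>0$, and each $\lm$ slightly larger than $\lm_c$ corresponds to exactly one such $\tau$.
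\end{proof}

We next treat Neri's equation. The existence part follows the mountain pass scheme of Struwe and Tarantello \cite{ST}, which was applied to \ner\ in \cite{RZ2}.

\begin{proof}[Proof of Theorem \ref{neri}]
In all the cases considered $\cI(S)=4\pi$. If $u\neq0$ solves \ner, then Theorem \ref{main} gives
$$
8\pi\leq\ins f'(u)=\lm\,\frac{\int\al^2\ins e^{\al u}\,d\cP}{\int\ins e^{\al u}\,d\cP}\leq\lm.
$$
The second inequality is strict unless $\cP$ is supported in $\{-1,1\}$. In that case $\cP$ is mixed, since $\cP\neq\delta_{\pm1}$, and the first inequality is strict. Hence $\lm>8\pi$.

It remains to find non-zero solutions with $\lm$ arbitrarily close to $8\pi$. Suppose first that $S=\Sp$ and $\sigma_2=1$. The linearization of \ner\ at $u=0$ is $-\Delta-\lm$, and $8\pi$ is a simple eigenvalue of $-\Delta$ among axially symmetric functions of mean zero. The claim then follows by bifurcation from a simple eigenvalue \cite{CR}.

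In all other cases $\lm_1(S)/\sigma_2>8\pi$, because $\lm_1(T_\ell)\geq\pi^3$. Fix $8\pi<\lm'<\lm''<\lm_1(S)/\sigma_2$. The solutions of \ner\ are the critical points on $H$ of
$$
F_\lm(v)=\frac12\ins|\nabla v|^2-\lm B(v),\qquad B(v)=\log\int\ins e^{\al v}\,d\cP.
$$
By Jensen's inequality $B\geq0$, so that $F_\lm$ is non-increasing in $\lm$. Since $\lm''\sigma_2<\lm_1(S)$, we have $F_{\lm''}(v)\geq c\|v\|^2$ near $0$, for some $c>0$.

By symmetry we may assume that $1$ lies in the support of $\cP$. Choose $a\in(0,1)$ with $a^2\lm'>8\pi$. For $v\in H$ the function $\al\mapsto\ins e^{\al v}$ is convex with zero derivative at $0$, hence non-decreasing for $\al\geq0$. Therefore
$$
F_{\lm'}(v)\leq\frac1{a^2}\left(\frac12\ins|\nabla(av)|^2-a^2\lm'\log\ins e^{av}\right)-\lm'\log\cP([a,1]).
$$
The right hand side is unbounded from below, as $8\pi$ is the optimal constant in the Moser--Trudinger inequality. Pick $v_1$ with $F_{\lm'}(v_1)<0$. Then, for every $\lm\in[\lm',\lm'']$, we have $F_\lm(v_1)<0=F_\lm(0)$, and the mountain pass level $c_\lm$ between $0$ and $v_1$ is positive.

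We now use \cite[Theorem 1.1]{Jea}: if $C^1$ functionals $A-\lm B$, with $A$ coercive and $B\geq0$, have the mountain pass geometry with common endpoints for all $\lm$ in an interval, then for almost every such $\lm$ there is a bounded Palais--Smale sequence at the mountain pass level. In our case $B'$ is compact by the Moser--Trudinger inequality, so a subsequence converges to a critical point at level $c_\lm>0$. Since $\lm''$ can be taken arbitrarily close to $8\pi$, the proof is complete.
\end{proof}

We conclude with flat tori. As in \cite{CLS}, we first show that solutions are one-dimensional by differentiating the equation in the short direction.

\begin{proof}[Proof of Theorem \ref{torus}]
Part 1 follows from \eqref{values} and \eqref{necessary}, and the existence statement in part 2 from Lemma \ref{exist}. Let then $\ell$ be as in part 2, and suppose by contradiction that $u\neq0$ solves \ons\ with $\lm\sigma_2\leq4\pi^2\ell^2$. Since $e^x\geq ex$, we have $\ell^2\leq\sigma_2/(e\pi^2)$, and so $\lm\leq4/e<\pi$.

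Let $\omega=\max u-\min u$ and $\bar s=\min\{s,1-s\}$. As $e^{\al u}/\ins e^{\al u}\leq e^\omega$, we have
$$
|f(u)|\leq\lm e^\omega,\qquad f'(u)\leq\lm\sigma_2e^\omega.
$$
The identity in \eqref{mtheta} holds on any surface and gives $m\leq\lm$. Hence $m(s)\leq\lm\min\{1,e^\omega\bar s\}$.

By the isoperimetric inequality on $T_\ell$ (\cite{HHM}), Lemma \ref{talenti} applies with $I^2=\min\{4\pi\bar s,4\ell^2\}$. Integrating the first inequality in \eqref{diff}, we find
$$
\omega\leq\int_0^1\frac{m}{I^2}\leq\frac{\lm}{4\ell^2}+\frac{\lm}{2\pi}\int_0^1\frac{\min\{1,e^\omega r\}}{r}\,dr\leq\frac{\pi^2}{\sigma_2}+\frac{1+\omega}{2}.
$$
Thus $\omega\leq1+2\pi^2/\sigma_2$, and the assumption on $\ell$ yields $\ell^4e^\omega<1$. Consequently
\begin{equation}\label{small}
f'(u)\leq4\pi^2\ell^2e^\omega<\frac{4\pi^2}{\ell^2}.
\end{equation}

Let $\varphi$ be the derivative of $u$ in the direction of a shortest closed geodesic. It solves $-\Delta\varphi=f'(u)\varphi$ and has mean zero on each of the parallel closed geodesics, all of which have length $\ell$. By Wirtinger's inequality,
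$$
\frac{4\pi^2}{\ell^2}\ins\varphi^2\leq\ins|\nabla\varphi|^2=\ins f'(u)\varphi^2,
$$
and \eqref{small} forces $\varphi=0$.

For $\min u<t<\max u$, the set $\{u=t\}$ therefore contains at least two of these geodesics, and Lemma \ref{talenti} applies with $I=2\ell$. We multiply the second inequality in \eqref{diff} by $m$ and integrate. By the Poincar\'e inequality on $(0,1)$ and Lemma \ref{cut} with $k=2$,
$$
4\pi^2\ell^2\int_0^1m^2\leq4\ell^2\int_0^1(m')^2\leq\int_0^1f'(U)\,m^2<\lm\sigma_2\int_0^1m^2,
$$
where the last inequality is strict because $\cP$ is mixed. This contradicts $\lm\sigma_2\leq4\pi^2\ell^2$.
\end{proof}

\end{document}
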